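\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Instability of flock rings]{A Short Proof of the Instability Criterion for Flock Rings in 2nd Order Swarming Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albi, Balagu\'e, Carrillo and von Brecht proved that a flock ring of a
second order swarming model, with self-propulsion or with Cucker-Smale
alignment, has an unstable eigenvalue exactly when the ring has one in
the first order model. We give a proof of a few lines that covers both
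models and their $m$-mode systems at once. In the absence of unstable
eigenvalues, the inverse of the characteristic matrix decreases to zero
along the positive real axis, and so it is nonnegative. No information
on the neutral spectrum and no perturbation theory of eigenvalues is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Individual-based models describe a swarm by one equation of motion for
each of its $N$ members. Among their simplest patterns are flock rings,
in which the individuals are evenly spaced on a circle and travel with a
common velocity. We consider two planar models with such solutions. The
first is the self-propelled model of \cite{LRC,DCBC},
\begin{equation}\label{eq:SP}
\dot x_j=v_j,\qquad
\dot v_j=(\alpha-\beta|v_j|^2)v_j+\frac1N\sum_{l\neq j}\nabla W(x_l-x_j),
\qquad j=1,\dots,N,
\end{equation}
where $\alpha,\beta>0$ and $W(x)=k(|x|)$ with $k\in C^2(0,\infty)$. In
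the second, self-propulsion is replaced by Cucker-Smale alignment
\cite{CS} with a continuous weight $g\geq0$,
\begin{equation}\label{eq:CS}
\dot x_j=v_j,\qquad
\dot v_j=\frac1N\sum_{l\neq j}g(|x_l-x_j|)(v_l-v_j)
+\frac1N\sum_{l\neq j}\nabla W(x_l-x_j).
\end{equation}
In both cases the shape of a flock is an equilibrium of the first order
model
\begin{equation}\label{eq:first}
\dot x_j=\frac1N\sum_{l\neq j}\nabla W(x_l-x_j),
\end{equation}
whose rings were analyzed in \cite{KSUB,BKSUB}.

The main result of Albi, Balagu\'e, Carrillo and von Brecht
\cite[Theorems 1 and 2]{ABCV} is that the linearization of \eqref{eq:SP}
or \eqref{eq:CS} at a flock ring has an eigenvalue with positive real
part precisely when the linearization of \eqref{eq:first}
does.\footnote{The first order model is displayed in \cite{ABCV} with
the opposite sign and without the factor $1/N$. The stability matrices
used there are those of \eqref{eq:first}.} Their proof classifies the
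eigenvalues on the imaginary axis together with their Jordan chains,
splits them off the characteristic polynomial, and continues an unstable
eigenvalue from the undamped problem by a connectedness argument. The
classification is carried out separately for each model. Carrillo, Huang
and Martin \cite{CHM} later obtained nonlinear stability of families of
flocks for \eqref{eq:SP} under nondegeneracy assumptions.

The underlying principle, that damping cannot remove a static
instability, is classical and we make no claim to it. It is associated
with Kelvin, Tait and Chetaev; see \cite{BKMR}, and \cite{BJK,CLW} for
index theorems in infinite dimensions. Its textbook form assumes definite
damping and nonsingular stiffness, both of which fail for flocks. The
shortest earlier route known to us that allows this degeneracy is the
variational one, in the tradition of Duffin \cite{Duffin} and Barston
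\cite{Barston}; see also \cite{JLT}. There one minimizes the quadratic
form of the characteristic matrix $Q(s)$ over the unit sphere, shows that
the minimum is continuous in $s$, finds a value of $s$ at which it
vanishes, and identifies the minimizer as a null vector.

Our proof replaces these steps by the sign of one derivative. If $Q(s)$
is invertible for all $s>0$, then $Q(s)^{-1}$ is decreasing and vanishes
at infinity. It is therefore nonnegative, and letting $s\to0$ in $Q(s)$
gives the result. Compared with \cite{ABCV}, the whole study of the
neutral spectrum and the continuation argument disappear. The
variational route is also short, and the saving there lies in the tools:
we solve no extremal problem and follow no eigenvalue as a parameter
varies. The derivative in question is the standard one behind the
monotonicity of resolvents, although we have not seen it used for this
purpose. For the easier implication we test the eigenvalue equation
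against the eigenvector, as in \cite{ABCV}.

Section~\ref{sec:rings} defines flock rings and their $m$-mode
perturbations. Section~\ref{sec:stability} contains the argument, in
Lemma~\ref{lem:main}, and its application to the two models.

\section{Flock rings \& their perturbations}\label{sec:rings}

\subsection{Flock ring solutions}
We identify $\R^2$ with $\C$ when convenient, take indices modulo $N$,
and put $\theta_j=2\pi j/N$.

\begin{definition}
A \emph{ring} is an equilibrium of \eqref{eq:first} of the form
$\hat x_j=Re^{i\theta_j}$ with $R>0$. A \emph{flock ring} is a solution
$x_j=\hat x_j+u_0t$, $v_j=u_0$ of \eqref{eq:SP} or \eqref{eq:CS}, where
$|u_0|^2=\alpha/\beta$ for \eqref{eq:SP} and $u_0$ is arbitrary for
\eqref{eq:CS}.
\end{definition}

The linearization of \eqref{eq:first} at a ring is $\dot\y=\bM\y$, where
$\y=(y_1,\dots,y_N)\in\R^{2N}$ and
\[
(\bM\y)_j=\frac1N\sum_{l\neq j}\nabla^2W(\hat x_l-\hat x_j)\,(y_l-y_j).
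\]
The matrix $\bM$ is symmetric, because $\nabla^2W$ is symmetric and even.

\subsection{Mode perturbations}
We recall the Fourier reduction of \cite{KSUB,BKSUB}, which is needed
only for the statements on modes. For an integer $m$, an \emph{$m$-mode}
with amplitude $\xi=(\xi_+,\bar\xi_-)^T\in\C^2$ is the displacement
$\y(\xi)$ given by
\[
y_j=\hat x_jh_j,\qquad h_j=\xi_+e^{im\theta_j}+\xi_-e^{-im\theta_j}.
\]
For $1\le p\le N-1$ let $r_p=2R\sin(\theta_p/2)$ and
$A_p^\pm=\frac1{2N}\big(k''(r_p)\pm k'(r_p)/r_p\big)$. In complex
notation, $\frac1N\nabla^2W(x)w=A_p^+w+A_p^-(x/r_p)^2\bar w$ when
$|x|=r_p$. For $x=\hat x_{j+p}-\hat x_j$ we have
$(x/r_p)^2=-e^{i(2\theta_j+\theta_p)}$, so that
\[
(\bM\y)_j=\hat x_j\sum_{p=1}^{N-1}
\Big[A_p^+\big(e^{i\theta_p}h_{j+p}-h_j\big)
+A_p^-\big(e^{i\theta_p}\bar h_j-\bar h_{j+p}\big)\Big].
\]
When we insert an $m$-mode, the sine sums cancel because $r_p=r_{N-p}$.
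This leaves
\begin{equation}\label{eq:Mm}
\bM\,\y(\xi)=\y(M_m\xi),\qquad
M_m=\begin{pmatrix}I_1(m)&I_2(m)\\ I_2(m)&I_1(-m)\end{pmatrix},
\end{equation}
where
\[
I_1(m)=\sum_{p=1}^{N-1}A_p^+\big(\cos((m+1)\theta_p)-1\big),\qquad
I_2(m)=\sum_{p=1}^{N-1}A_p^-\big(\cos\theta_p-\cos(m\theta_p)\big).
\]
Thus the amplitude system of \eqref{eq:first} is $\dot\xi=M_m\xi$, with
$M_m$ real and symmetric. As in \cite{ABCV}, a model is called
\emph{unstable for $m$-mode perturbations} if its amplitude system has an
eigenvalue with positive real part.

\section{Linear stability of flock rings}\label{sec:stability}

\subsection{Stability of a damped linear system}
For a real symmetric matrix $S$, we write $S\succeq0$ or $S\preceq0$ if
it is positive or negative semidefinite. Every second order system below
has the form $\ddot y=My-D\dot y$. Its matrix and its characteristic
matrix are
\[
L(M,D)=\begin{pmatrix}0&\Id\\ M&-D\end{pmatrix},\qquad
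Q(\lambda)=\lambda^2\Id+\lambda D-M.
\]
The equation $L(M,D)(x,v)=\lambda(x,v)$ says that $v=\lambda x$ and
$Q(\lambda)x=0$. Hence $\lambda$ is an eigenvalue of $L(M,D)$ exactly
when $Q(\lambda)$ is singular.

\begin{lemma}\label{lem:main}
Let $M$ and $D$ be real symmetric $n\times n$ matrices with $D\succeq0$.
The following are equivalent:
\begin{itemize}
\item[(a)] $M$ has no positive eigenvalue, that is, $M\preceq0$;
\item[(b)] $L(M,D)$ has no eigenvalue with positive real part;
\item[(c)] $L(M,D)$ has no positive real eigenvalue.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). If $\Re\lambda>0$, then $\Re(\lambda^{-1})>0$, and every unit
vector $x\in\C^n$ satisfies
\[
\Re\big(\lambda^{-1}x^*Q(\lambda)x\big)
=\Re\lambda+x^*Dx-(x^*Mx)\,\Re(\lambda^{-1})>0.
\]
So $Q(\lambda)$ is invertible. This is (b), and (b) contains (c).

Assume (c). Then the symmetric matrix $F(s)=Q(s)^{-1}$ is defined for all
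$s>0$, and
\[
F'(s)=-F(s)\,(2s\,\Id+D)\,F(s)\preceq0 .
\]
Also $F(s)\to0$ as $s\to\infty$, since $s^{-2}Q(s)\to\Id$. For each
$x\in\R^n$ the function $x^TF(s)x$ is thus nonincreasing with limit zero,
so it is nonnegative. Hence $Q(s)=Q(s)F(s)Q(s)\succeq0$ for all $s>0$,
and $s\to0$ gives $-M\succeq0$.
\end{proof}

It remains to read off $D$ for each model.

\subsection{Stability of flock rings with self-propulsion}
Put $x_j=\hat x_j+u_0t+y_j$ in \eqref{eq:SP}. The Jacobian of
$v\mapsto(\alpha-\beta|v|^2)v$ at $u_0$ is $-2\beta u_0u_0^T$, so the
linearized system is
\begin{equation}\label{eq:linSP}
\ddot\y=\bM\y-\bD_{\rm SP}\dot\y,\qquad
(\bD_{\rm SP}\z)_j=2\beta u_0u_0^Tz_j .
\end{equation}
The amplitude system that \cite{ABCV} attaches to this model (see
Remark~\ref{rem:modes}) is
\begin{equation}\label{eq:modeSP}
\ddot\xi=M_m\xi-2\beta u_0u_0^T\dot\xi .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{ABCV}}]\label{thm:SP}
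The linearization of \eqref{eq:SP} at a flock ring has an eigenvalue in
the half-plane $\Re\lambda>0$ if and only if $\bM$ has a positive
eigenvalue. For each $m$, the models \eqref{eq:SP} and \eqref{eq:first}
are either both unstable for $m$-mode perturbations, or neither is.
\end{theorem}

\begin{proof}
The matrix $2\beta u_0u_0^T$ is symmetric and positive semidefinite, and
hence so is the block diagonal matrix $\bD_{\rm SP}$. Apply
Lemma~\ref{lem:main} to $(\bM,\bD_{\rm SP})$ and to
$(M_m,2\beta u_0u_0^T)$.
\end{proof}

\begin{remark}\label{rem:modes}
The system \eqref{eq:modeSP} is not an exact restriction of
\eqref{eq:linSP}. Indeed, $\bD_{\rm SP}$ acts by
$h_j\mapsto\alpha h_j+\beta u_0^2e^{-2i\theta_j}\bar h_j$, which couples
the mode $m$ to the modes $m\pm2$. One may prefer to project
\eqref{eq:linSP} orthogonally onto the space $V_m\subset\R^{2N}$ of
$m$-modes, and the theorem holds for this definition too. The compression
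of $\bD_{\rm SP}$ to $V_m$ is symmetric and positive semidefinite, so
Lemma~\ref{lem:main} applies. Moreover, $\bM|_{V_m}$ has the same
eigenvalues as $M_m$, by \eqref{eq:Mm} and because $\y(\xi)$ and
$\y(i\xi)$ vanish together only for $\xi=0$.
\end{remark}

\subsection{Stability of flock rings with Cucker-Smale alignment}
We make the same substitution in \eqref{eq:CS}. All velocity differences
vanish on the flock, so the weights enter the linearization only through
their values $g_{jl}=g(|\hat x_l-\hat x_j|)$:
\[
\ddot\y=\bM\y-\bD_{\rm CS}\dot\y,\qquad
(\bD_{\rm CS}\z)_j=\frac1N\sum_{l\neq j}g_{jl}(z_j-z_l).
\]
Here the reduction to modes is exact. The matrix $\bD_{\rm CS}$ acts by
$h_j\mapsto\frac1N\sum_pg(r_p)(h_j-e^{i\theta_p}h_{j+p})$, and the
amplitude system is\footnote{In \cite{ABCV} the weights in this system
are evaluated at $2R|\sin\theta_p|$ in place of $r_p$. Only their sign
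is used below, so the proof covers that version as well.}
\[
\ddot\xi=M_m\xi-D_m\dot\xi,\qquad
D_m=\begin{pmatrix}d_{m+1}&0\\0&d_{m-1}\end{pmatrix},\qquad
d_q=\frac1N\sum_{p=1}^{N-1}g(r_p)\big(1-\cos(q\theta_p)\big).
\]

\begin{theorem}[{\cite[Theorem 2]{ABCV}}]\label{thm:CS}
The linearization of \eqref{eq:CS} at a flock ring has an eigenvalue in
the half-plane $\Re\lambda>0$ if and only if $\bM$ has a positive
eigenvalue. For each $m$, the models \eqref{eq:CS} and \eqref{eq:first}
are either both unstable for $m$-mode perturbations, or neither is.
\end{theorem}

\begin{proof}
Since $g_{jl}=g_{lj}\geq0$, the matrix $\bD_{\rm CS}$ is symmetric and
\[
\z^T\bD_{\rm CS}\z=\frac1{2N}\sum_{j}\sum_{l\neq j}g_{jl}|z_j-z_l|^2\geq0 .
\]
Also $D_m\succeq0$, since every $d_q\geq0$. Apply Lemma~\ref{lem:main} to
$(\bM,\bD_{\rm CS})$ and to $(M_m,D_m)$.
\end{proof}

\begin{remark}
The circular shape was used only to define the modes. The first assertion
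of each theorem therefore holds, with the same proof, for a flock built
on any equilibrium of \eqref{eq:first} with distinct positions, in any
space dimension. By part (c) of Lemma~\ref{lem:main}, the unstable
eigenvalue can always be taken real.
\end{remark}

\end{document}
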